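\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Maximizing higher eigenvalues of quantum graphs with cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We maximize the $k$-th positive eigenvalue $\mu_{k+1}$ of the standard Laplacian over metric graphs of given total length $L$. For prescribed numbers $V\ge4$ of vertices and $E$ of edges, and for every $k$, we find the maximum and all maximizers. This extends a theorem of Rohleder from trees to graphs with cycles and corrects its uniqueness statement. We also show that on every single discrete graph with first Betti number $\beta$ and $N$ leaves, the supremum of $L\sqrt{\mu_{k+1}}/\pi$ over the edge lengths is $\beta+N/2+O(k)$, with an absolute constant. This lowers the coefficient $3/2$ of $\beta$ in the estimate of Berkolaiko, Kennedy, Kurasov and Mugnolo to the optimal value $1$.
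\end{abstract}

\maketitle

\section{Introduction}

A classical question of spectral geometry asks which shape of a given size makes an eigenvalue of the Laplacian extremal. For Euclidean domains the answer is known only for the first few eigenvalues; see \cite{H06}. On metric graphs one may hope to treat the whole spectrum.

Let $\Gamma$ be a finite, connected metric graph with $V$ vertices, $E$ edges and total length $L$. We write $\cA=L/E$ for its average edge length, $\beta=E-V+1$ for its first Betti number and $N$ for the number of its leaves (vertices of degree one). Let
\[
0=\mu_1(\Gamma)<\mu_2(\Gamma)\le\mu_3(\Gamma)\le\dots
\]
be the eigenvalues of the Laplacian with standard vertex conditions. Our subject is the scale invariant quantity
\[
\Lambda_k(\Gamma):=\frac L\pi\sqrt{\mu_{k+1}(\Gamma)},\qquad k=1,2,\dots.
\]

For the spectral gap, Kennedy, Kurasov, Malenov\'a and Mugnolo \cite{KKMM16} proved $\Lambda_1\le E$ if $E\ge2$, and Band and L\'evy \cite{BL17} proved $\Lambda_1\le E-N/2$ if $E\ge3$. For trees, after earlier work in \cite{R17,BL17}, Ariturk \cite{A16} obtained the sharp bound $\Lambda_k\le k-1+N/2$. For general graphs he obtained the same bound with the additional term $2\beta$. Berkolaiko, Kennedy, Kurasov and Mugnolo \cite[Theorem 4.9]{BKKM17} improved this to
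\begin{equation}\label{eq:BKKM}
\Lambda_k(\Gamma)\le k-1+\frac{3\beta}2+\frac N2
\end{equation}
whenever $\Gamma$ is not a cycle. Equality in \eqref{eq:BKKM} occurs for certain eigenvalues of trees with loops attached to leaves \cite{KS18,S20}.

Our starting point is Rohleder's theorem \cite{R20} that every tree with $E\ge3$, that is, with $V\ge4$, satisfies
\begin{equation}\label{eq:R}
\mu_{k+1}(\Gamma)\cA^2\le\frac{(2k+1)^2\pi^2}{36},
\end{equation}
with equality for the star with edge lengths $2k-1,1,1$. We solve the same problem for arbitrary graphs, and separately for each pair $(V,E)$. By a \emph{looped star} we mean a star graph, whose edges we call \emph{spokes}, with any number of loops (possibly none) attached to each of its vertices.

\begin{theorem}\label{thm:introA}
Let $k\ge1$, $V\ge4$ and $E\ge V-1$. In the class of connected metric graphs with $V$ vertices, $E$ edges and given $\cA$, the eigenvalue $\mu_{k+1}$ attains its maximum. The maximizers are exactly the looped stars whose edge lengths, measured in the unit $L/(2k+2E-V-1)$, are
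\begin{itemize}
\item odd integers for the spokes,
\item even integers for the loops at the center,
\item multiples of four for all other loops.
\end{itemize}
\end{theorem}

The maximal value is $\Lambda_k=k+E-(V+1)/2$; see Theorem \ref{thm:VE}. Optimizing over $V$ and $E$ gives the following. In particular, for $k\ge3$ the bound \eqref{eq:R} does not require $\Gamma$ to be a tree.

\begin{corollary}\label{cor}
Let $\Gamma$ be a finite, connected metric graph with $V\ge4$.
\begin{enumerate}
\item For all $k\ge1$,
\[
\mu_{k+1}(\Gamma)\cA^2\le\Big(\frac{2k+2\beta+1}{2\beta+6}\Big)^2\pi^2 .
\]
If $(k,\beta)\ne(1,0)$, equality holds exactly for the graphs of Theorem \ref{thm:introA} with three spokes.
\item For $k\ge3$ the bound \eqref{eq:R} holds, with equality exactly for the $3$-stars whose edge lengths are proportional to three odd integers with sum $2k+1$.
\end{enumerate}
\end{corollary}

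In \cite{R20} the star with lengths $2k-1,1,1$ is stated to be the only maximizing tree for $k\ge2$. This is true for $k=2$, but not for $k\ge3$. For example, the $3$-star with unit edges has the eigenvalues $0,\frac{\pi^2}4,\frac{\pi^2}4,\pi^2,\frac{9\pi^2}4,\dots$, so it attains \eqref{eq:R} for $k=4$. (In Step 4 of the proof in \cite{R20}, the edge that has been shortened need not remain the longest one.)

A finer problem, studied in \cite{BL17,A16}, is to fix the discrete graph and vary only its edge lengths. It is solved there for trees and, if $k=1$, for some further graphs such as $K_4$. Our second main result solves it for every graph, up to an error that does not depend on the graph.

\begin{theorem}\label{thm:introB}
Let $G$ be a finite, connected discrete graph with at least one edge, first Betti number $\beta$ and $N$ leaves. Then for all $k\ge1$,
\[
\beta+\frac N2+k-1\le\sup_\Gamma\Lambda_k(\Gamma)\le\beta+\frac N2+340k,
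\]
where the supremum is over all metric graphs with underlying graph $G$.
\end{theorem}

The lower bound is elementary. The upper bound is, to our knowledge, the first with the optimal coefficient of $\beta$. The constant $340$ is not optimized, and we do not determine the best one; see Remark \ref{rem:open}.

We prove Theorem \ref{thm:introA} by cutting $\Gamma$ into a tree with as few leaves as possible. Theorem \ref{thm:introB} needs a different method. After imposing Dirichlet conditions at $O(k)$ vertices, we construct a positive supersolution of a partly decoupled problem and estimate the total length through its Pr\"ufer angles.

\section{Metric graphs, their eigenvalues and the index}

All graphs are finite and connected. Loops and multiple edges are allowed, and $\ell_e>0$ is the length of the edge $e$. Each edge has two \emph{ends}, and the degree of a vertex is the number of ends at it. A \emph{branch point} is a vertex of degree at least three. An edge is \emph{pendant} if it is incident to a leaf. Vertices of degree two can be inserted or suppressed without changing the spectrum.

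Let $H^1(\Gamma)$ be the space of real, continuous functions on $\Gamma$ that belong to $H^1$ on each edge. The standard Laplacian is the self-adjoint operator associated with the form $\int_\Gamma(f')^2$ on $H^1(\Gamma)$. By scaling, it suffices to count its eigenvalues below $1$.

\begin{definition}
Let $q(f,g):=\int_\Gamma(f'g'-fg)$ and $q(f):=q(f,f)$. The \emph{index} of $q$ on a subspace $H\subset H^1(\Gamma)$ is the largest dimension of a subspace of $H$ on which $q$ is negative definite. For $H=H^1(\Gamma)$ we denote it by $\ind\Gamma$.
\end{definition}

By the min-max principle, $\ind\Gamma$ is the number of eigenvalues in $[0,1)$. Thus $\mu_{k+1}(\Gamma)\ge1$ if and only if $\ind\Gamma\le k$. Passing to a subspace of codimension $r$ lowers the index by at most $r$. Shortening an edge or removing a pendant edge does not increase $\ind\Gamma$, since test functions can be extended by constants. We also use the following continuity result \cite[Lemma 3.4 and Theorem 3.6]{BLS19}: if the lengths of some, but not all, edges tend to zero, then each eigenvalue converges to the corresponding eigenvalue of the graph in which these edges are contracted.

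The inequality in the next proposition is due to Ariturk \cite{A16}. We give a proof because we need the case of equality. The arguments in Cases 1 and 2 adapt ideas from \cite{A16,R20}.

\begin{proposition}\label{prop:tree}
Every metric tree $T$ with $\lambda$ leaves satisfies
\begin{equation}\label{eq:tree}
\frac{L(T)}\pi\le\ind T-1+\frac\lambda2 .
\end{equation}
If equality holds, then the distance between any two leaves lies in $\pi\Z$, and the distance between any leaf and any branch point lies in $\frac\pi2+\pi\Z$. Consequently, for any leaves $x\ne y$, the function $u_{xy}$ that equals $\cos d(x,\cdot)$ on the path from $x$ to $y$ and zero elsewhere is an eigenfunction with eigenvalue $1$.
\end{proposition}

\begin{proof}
Let $j=\ind T$. We use induction on $j+\lambda$. If $\lambda=2$, then $j=\lceil L(T)/\pi\rceil$ and the claim is clear. Let $\lambda\ge3$ and suppress the vertices of degree two. Every path between two leaves contains a branch point, so in the case of equality it suffices to check the distances between leaves and branch points.

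\emph{Case 1: some pendant edge has length at least $\pi$.} Let $T'$ arise by removing its outer piece $[0,\pi]$, where $0$ is the point of attachment. Extending functions from $T'$ by multiples of $\cos x$ preserves $q$. The function equal to $\sin(x/2)$ on the piece and to zero on $T'$ has negative $q$ and is $q$-orthogonal to these extensions. Hence $\ind T'\le j-1$, and \eqref{eq:tree} follows by induction. Equality requires that $T'$ has $\lambda$ leaves and satisfies equality. The distance conditions then pass from $T'$ to $T$.

\emph{Case 2: some pendant edge $e$ has length at most $\pi/2$.} Let $e$ be attached at $v$, and remove it. The resulting tree $T'$ has $\lambda-1$ leaves and $\ind T'\le j$, which gives \eqref{eq:tree}. Equality requires $\ell_e=\pi/2$, $\ind T'=j$ and equality for $T'$.

In that case every eigenfunction $u_{xy}$ of $T'$ vanishes at $v$. Otherwise $u_{xy}$ and the first $j$ eigenfunctions of $T'$, extended to $e$ by constants, would span a space of dimension $j+1$ on which $q$ is negative definite. Since $v$ is not a leaf of $T'$, for each leaf $x$ of $T'$ it lies on a path from $x$ to another leaf. So $d(x,v)\in\frac\pi2+\pi\Z$. A branch point $b$ of $T'$ lies on a path from $v$ to some leaf $x$ of $T'$, so $d(v,b)=d(v,x)-d(b,x)\in\pi\Z$. Together with $\ell_e=\pi/2$, this gives the distance conditions for $T$.

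\emph{Case 3: all pendant edges have lengths in $(\pi/2,\pi)$.} Two of them are attached at the same vertex $v$. Let $T'$ arise by replacing these two by one pendant edge of length $\pi/2$. Let $i$ be the index of $q$ on the functions that vanish on the two edges. Each of the two edges supports a function with $q<0$ that vanishes at $v$, while the new edge supports none. Hence $j\ge i+2$ and $\ind T'\le i+1\le j-1$. As $T'$ has $\lambda-1$ leaves and $L(T)<L(T')+3\pi/2$, we obtain \eqref{eq:tree} with strict inequality.
\end{proof}

\section{An isoperimetric inequality for given numbers of vertices and edges}

The following theorem contains Theorem \ref{thm:introA}.

\begin{theorem}\label{thm:VE}
Let $\Gamma$ have $V\ge4$ vertices and $E$ edges. Then for all $k\ge1$,
\begin{equation}\label{eq:VE}
\Lambda_k(\Gamma)\le k+E-\frac{V+1}2 .
\end{equation}
Equality holds if and only if $\Gamma$ is one of the looped stars in Theorem \ref{thm:introA}. Such graphs exist for all $k\ge1$, $V\ge4$ and $E\ge V-1$.
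\end{theorem}

\begin{remark}
The bound \eqref{eq:VE} is smaller than \eqref{eq:BKKM} exactly if $V-1<\beta+N$. For $k=1$ it reads $\Lambda_1\le E-(V-1)/2$. This improves the bound $E-N/2$ of \cite{BL17} whenever at least two vertices are not leaves. Comparing $\Gamma$ with a tree obtained by cutting is a standard technique \cite{BKKM17}; the gain comes from the choice of the cuts.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:VE}]
The proof has five steps. In Steps 2--4 we scale $\Gamma$ so that $\mu_{k+1}(\Gamma)=1$; then $\ind\Gamma\le k$ and $\Lambda_k(\Gamma)=L/\pi$.

\textbf{Step 1:} $\Gamma$ can be cut into a tree with at most $V-1$ leaves. To cut $\Gamma$ means to replace each vertex by one or more \emph{copies} and to distribute its ends among them, each copy receiving at least one. We obtain a tree by fixing a spanning tree and giving one end of every other edge a copy of its own. Among all trees obtained by cutting, let $T$ have the least number $\lambda$ of leaves. If $\lambda=2$ we are done, so let $\lambda\ge3$.

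No vertex has two copies that are leaves. Otherwise we glue these copies. The resulting cycle passes through a branch point, and there we detach one end belonging to the cycle. This gives a tree with $\lambda-1$ leaves.

No vertex has both a leaf $x$ and a branch point $b$ among its copies. Otherwise we take an end at $b$ that is not on the path from $b$ to $x$ and move it to $x$. Again this gives a tree with $\lambda-1$ leaves.

Since $T$ has a branch point, these two facts imply $\lambda\le V-1$.

\textbf{Step 2:} the bound \eqref{eq:VE} holds. The tree $T$ has $E+1$ vertices, so $H^1(\Gamma)$ has codimension $\beta$ in $H^1(T)$. Hence $\ind T\le k+\beta$, and Proposition \ref{prop:tree} gives
\[
\frac L\pi\le k+\beta-1+\frac{V-1}2=k+E-\frac{V+1}2 .
\]

\textbf{Step 3:} equality in \eqref{eq:VE} restricts the edges and their lengths. Equality forces $\lambda=V-1\ge3$, $\ind T=k+\beta$ and equality in \eqref{eq:tree}. We claim that every $u_{xy}$ belongs to $H^1(\Gamma)$. On the span of $u_{xy}$ and the first $k+\beta$ eigenfunctions of $T$, the form $q$ is nonpositive and vanishes only on multiples of $u_{xy}$. The intersection of this span with $H^1(\Gamma)$ has dimension at least $k+1$. As $\ind\Gamma\le k$, it must contain $u_{xy}$.

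By Step 1, exactly one vertex $v_0$ has no leaf among its copies, and all branch points of $T$ are copies of $v_0$. Each other vertex $v_i$ has one copy $x_i$ that is a leaf, and its remaining copies have degree two. In particular, $v_i$ has odd degree in $\Gamma$.

All $u_{xy}$ vanish at the branch points, hence at all copies of $v_0$. At each copy of $v_i$ we have $u_{x_iy}=1$ for all leaves $y\ne x_i$. So this copy lies on the path from $x_i$ to the nearest branch point, at a distance in $2\pi\Z$ from $x_i$. For different $i$ these paths meet at most in a branch point. Since every edge lies on a path between two leaves, we conclude:
\begin{itemize}
\item[$(*)$] Each edge is a loop at $v_0$ with length in $\pi\Z$, or a loop at some $v_i\ne v_0$ with length in $2\pi\Z$, or it joins $v_0$ to some $v_i\ne v_0$ and has length in $\frac\pi2+\pi\Z$. Each $v_i\ne v_0$ is joined to $v_0$ by an odd number of edges.
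\end{itemize}

\textbf{Step 4:} equality in \eqref{eq:VE} implies that $\Gamma$ is one of the stated looped stars. Consider any graph with property $(*)$. Write $\ell_e=n_e\pi$ for its loops and $\ell_e=(n_e-\frac12)\pi$ for its other edges, and let $s$ be the number of the latter. With $m=\sum_e(n_e-1)$ we claim that
\begin{equation}\label{eq:count}
\frac L\pi=m+E-\frac s2\qquad\text{and}\qquad\ind\Gamma=m+1 .
\end{equation}

The first identity is clear. On the space $H_0$ of functions vanishing at all vertices, $q$ has index $m$. For $i\ne0$ let $g_i$ equal $\cos x$ on each edge at $v_i$, with $x$ measured from $v_i$, and zero elsewhere. Then $g_i\in H^1(\Gamma)$, and integration by parts gives
\[
q(g_i,f)=b_if(v_0),\qquad f\in H^1(\Gamma).
\]
Here $b_i$ is a sum of an odd number of terms $\pm1$, so $b_i\ne0$. The functions vanishing at $v_0$ form the space $H_0\oplus\operatorname{span}\{g_i\}$, on which $q$ therefore has index $m$. Thus $\ind\Gamma\le m+1$.

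For the reverse inequality, let $q$ be negative definite on $F\subset H_0$, where $\dim F=m$. Choose $f$ with $f(v_0)=1$ that is $q$-orthogonal to $F$. Then $f+\tau g_1$ is also $q$-orthogonal to $F$, and $q(f+\tau g_1)=q(f)+2\tau b_1<0$ for suitable $\tau$. This proves \eqref{eq:count}.

In the case of equality in \eqref{eq:VE}, it follows that $k+E-\frac{V+1}2\le k-1+E-\frac s2$, that is, $s\le V-1$. So each $v_i$ is joined to $v_0$ by exactly one edge. Since $L/(2k+2E-V-1)=\pi/2$, the lengths are as stated.

\textbf{Step 5:} the stated looped stars exist and give equality. For existence, take one spoke of length $2k-1$, a further $V-2$ spokes of length $1$, and $E-V+1$ loops of length $2$ at the center. Now let $\Gamma$ be any of the stated graphs, scaled so that the unit is $\pi/2$. Then $L/\pi=k+E-\frac{V+1}2$, and $(*)$ holds with $s=V-1$. By \eqref{eq:count}, $\ind\Gamma=k$. Hence $\mu_{k+1}(\Gamma)\ge1$, and \eqref{eq:VE} is an equality.
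\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Dividing \eqref{eq:VE} by $E$ gives
\[
\frac{\cA\sqrt{\mu_{k+1}}}\pi\le\frac12+\frac{2k-2+\beta}{2E},\qquad E=\beta+V-1\ge\beta+3 .
\]
The right-hand side is constant if $(k,\beta)=(1,0)$ and strictly decreasing in $E$ otherwise. This proves (1). For $E=\beta+3$ it equals $1+\frac{2k-5}{2\beta+6}$, which is strictly decreasing in $\beta$ if $k\ge3$. This proves (2).
\end{proof}

\section{An eigenvalue inequality with optimal dependence on the Betti number}

We turn to the upper bound in Theorem \ref{thm:introB}.

\begin{theorem}\label{thm:betti}
Every finite, connected metric graph satisfies, for all $k\ge1$,
\[
\Lambda_k(\Gamma)\le\beta+\frac N2+340k .
\]
\end{theorem}

\begin{remark}
This improves \eqref{eq:BKKM} when $\beta>678k+2$. As an example, fix $k$ and consider cubic graphs with $E\to\infty$. Both \eqref{eq:BKKM} and \eqref{eq:VE} give $\mu_{k+1}\cA^2\le\pi^2/4+o(1)$. By Theorem \ref{thm:introB}, the supremum over the edge lengths is $\pi^2/9+o(1)$ on every such graph.
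\end{remark}

The proof applies the following inequality at each vertex. For $\phi,t\in[0,\pi]$ put
\[
s_t(\phi):=\tfrac12\phi+\tfrac12(\phi+t-\pi)_+ ,
\]
where $a_+=\max\{a,0\}$. Note that $0\le s_t(\phi)\le\phi$ and that $s_t(\phi)$ is nondecreasing in $t$.

\begin{lemma}\label{lem}
Let $0<\ell\le t<\pi$, and let $\phi_1,\phi_2,\omega\in(0,\pi)$ satisfy
\[
\cot\phi_1+\cot\phi_2+\cot\omega\le0\qquad\text{and}\qquad\psi:=\pi-\ell-\omega\ge0 .
\]
Then there is a number $\gamma\ge\frac12\max\{|\cos\phi_1|,|\cos\phi_2|\}$, with $\gamma\ge\frac13$ if $\cos\ell\ge\frac13$, such that
\[
\sigma:=s_t(\phi_1)+s_t(\phi_2)-s_t(\psi)-\ell\ge\frac\gamma6\,(\sin\phi_1+\sin\phi_2+\sin\omega).
\]
\end{lemma}

\begin{proof}
Assume $\phi_1\ge\phi_2$. Denote the largest of the angles $\phi_1,\phi_2,\omega$ by $\pi-\alpha$ and the other two by $a,b$. Then $0<\alpha\le\pi/2$ and $\cot a+\cot b\le\cot\alpha$. Put
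\[
m=\frac{a+b}2,\qquad\rho=\min\big\{\alpha,\max\{\ell,\pi/4\}\big\},\qquad\gamma=\cos\rho .
\]
Clearly $\gamma\ge\frac13$ if $\cos\ell\ge\frac13$. All three cotangents are at least $-\cot\alpha$, hence at most $2\cot\alpha$. This gives $|\cos\phi_i|\le2\cos\alpha\le2\gamma$.

From $2s_t(\psi)+2\ell=\pi-\omega+\max\{\ell,t-\omega\}$ we obtain
\[
2\sigma\ge2m-\alpha-r,\qquad\text{where}\quad r:=\max\{\ell,t-\omega\}-(\phi_1+t-\pi)_+ .
\]
We show $r\le\rho$. We have $r\le\pi-\omega$ and $r\le\pi-\phi_1$, so $r\le\alpha$. Suppose $r>\ell$, and put $\eta=\pi-\phi_1$. Then $0<r\le\eta-\omega$, and so
\[
\cot\eta<\cot\omega\le-\cot\phi_1-\cot\phi_2\le2\cot\eta\le\cot(\eta/2).
\]
Hence $\eta<\pi/2$ and $\omega\ge\eta/2$, which gives $r<\pi/4$. Thus $r\le\rho$ in all cases.

Next, $\cot m\le\frac12\cot\alpha$. This is trivial if $m\ge\pi/2$, and otherwise it follows from
\[
\cot a+\cot b=\frac{\sin2m}{\sin a\sin b}\ge\frac{\sin 2m}{\sin^2m}=2\cot m .
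\]
Therefore $m\ge\alpha$ and
\[
m-\alpha\ge\sin(m-\alpha)=\sin m\sin\alpha\,(\cot\alpha-\cot m)\ge\tfrac12\sin m\cos\alpha .
\]
It follows that
\[
2\sigma\ge2(m-\alpha)+(\alpha-\rho)\ge\sin m\cos\alpha+(\cos\rho-\cos\alpha)\ge\gamma\sin m .
\]
Finally, $2\sin m\ge\sin a+\sin b$, and $\sin m\ge\sin\alpha$ because $\alpha\le m\le\pi-\alpha$. So $3\sin m\ge\sin\phi_1+\sin\phi_2+\sin\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
Trees are covered by Proposition \ref{prop:tree}, and a cycle has $\Lambda_k\le k+1$. We treat all other graphs in seven steps.

\textbf{Step 1:} we reduce to degrees one and three and to edges shorter than $\pi$. Suppress the vertices of degree two. Replace each vertex of degree at least four by a tree of arbitrarily short edges so that the new vertices have degree three. This does not change $\beta$ or $N$. By continuity of the eigenvalues we may therefore assume that all degrees are one or three. Let $\cW$ be the set of vertices of degree three, and call the non-pendant edges \emph{inner}.

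Scale $\Gamma$ so that $\mu_{k+1}(\Gamma)=1$. Let $m_e$ be the index of $q$ on the functions supported in $e$ that vanish on $\cW$. Then $\sum_em_e\le k$. Moreover, $\ell_e\le(m_e+1)\pi$ for inner edges and $\ell_e\le(m_e+\frac12)\pi$ for pendant edges. So, by removing a total length of at most $(k+1)\pi$, we can achieve $\ell_e<\pi$ on inner edges and $\ell_e<\pi/2$ on pendant edges. We denote the new graph by $\Gamma$ again; it still satisfies $\ind\Gamma\le k$.

Put $\theta_e=\pi-\ell_e$ for inner edges and $\theta_e=\pi/2-\ell_e$ for pendant edges. There are $|\cW|+\beta-1$ inner edges, so
\[
X:=\pi|\cW|-\sum_e\theta_e=L-\pi\Big(\beta-1+\frac N2\Big).
\]
It suffices to prove
\begin{equation}\label{eq:goal}
X\le338\pi k .
\end{equation}

\textbf{Step 2:} we assign an edge to each vertex of $\cW$. The inner edges form a connected graph on $\cW$ that contains a cycle. Hence there is an injective map $v\mapsto e_v$ that assigns to each $v\in\cW$ an incident inner edge. Choose one for which $\sum_v\ell_{e_v}$ is minimal. (Its image is a minimum weight basis of the bicircular matroid.) Call the edges $e_v$ \emph{assigned} and the other inner edges \emph{free}. Then
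\begin{equation}\label{eq:X}
X=\sum_{v\in\cW}\ell_{e_v}-\sum_{e\text{ free}}\theta_e-\sum_{e\text{ pendant}}\theta_e .
\end{equation}

Direct $e_v$ from $v$ to its other endpoint $p(v)$; if $e_v$ is a loop, then $p(v)=v$. The initial end of $e_v$ is the \emph{outgoing} end at $v$, and the other two ends at $v$ are \emph{incoming}. Let $t_v$ be the largest length of the edges assigned to $v,p(v),p^2(v),\dots$. Then $\ell_{e_v}\le t_v<\pi$ and $t_{p(v)}\le t_v$. Furthermore,
\begin{equation}\label{eq:exchange}
t_v\le\ell_e\qquad\text{for every free edge $e$ at $v$.}
\end{equation}
Indeed, otherwise let $j\ge0$ be minimal such that $e_{p^j(v)}$ is longer than $e$. The vertices $v,\dots,p^j(v)$ are distinct. Assigning $e$ to $v$, and $e_{p^i(v)}$ to $p^{i+1}(v)$ for $0\le i<j$, lowers the total length, a contradiction.

\textbf{Step 3:} we decouple the free edges and compare with the index. Extend $x\in\R^{\cW}$ to $f\in H^1(\Gamma)$ by solving $-f''=f$ on each edge, with Neumann conditions at the leaves. Then $Q(x):=q(f)$ is the usual Dirichlet-to-Neumann form,
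\[
Q(x)=\sum_{e=uv\text{ inner}}\frac{(x_u^2+x_v^2)\cos\ell_e-2x_ux_v}{\sin\ell_e}-\sum_{e\text{ pendant at }v\in\cW}x_v^2\tan\ell_e ,
\]
and it has at most $k$ negative eigenvalues. Define
\[
R(x)=\sum_{e=uv\text{ free}}\frac{2x_ux_v}{\sin\ell_e},\qquad M(x)=\sum_{e=uv\text{ free}}\frac{x_u^2+x_v^2}{\sin\ell_e},\qquad P=Q+R .
\]
Then $R\le M$, and $M$ is diagonal and nonnegative. The off-diagonal entries of $P$ are negative for vertices joined by an assigned edge and zero otherwise.

Let $c=1/109$. Call $S\subset\cW$ \emph{heavy} if $P(x)+cM(x)<0$ for some $x$ supported in $S$. Replacing $x$ by $|x|$, we may take $x\ge0$. Call two sets \emph{separated} if they are disjoint and no assigned edge joins them. We claim:
\begin{equation}\label{eq:packing}
\text{a family of pairwise separated heavy sets has at most $110k$ members.}
\end{equation}

Let $x^1,\dots,x^\nu\ge0$ be vectors belonging to such a family. They are orthogonal with respect to $M-P$, and $(M-P)(x^i)>0$. Normalize them so that $(M-P)(x^i)=1$, and let $A$ be the matrix with entries $-Q(x^i,x^j)$. Since $-Q\le M-P$, all eigenvalues of $A$ are at most $1$. At most $k$ of them are positive, so $\operatorname{tr}A\le k$. On the other hand, $-P(x^i)>cM(x^i)=c+cP(x^i)$ and $R(x^i)\ge0$. Hence
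\[
A_{ii}\ge-P(x^i)>\frac c{1+c}=\frac1{110},
\]
and \eqref{eq:packing} follows.

\textbf{Step 4:} there is a set $Z\subset\cW$ with $|Z|\le330k$ such that $\cW\setminus Z$ is not heavy. Here and in Step 5, components are taken with respect to the assigned edges. A set is heavy if and only if one of its components is.

Let $K$ be a heavy component of $\cW$. It contains exactly one cycle; delete a vertex of this cycle. For a remaining vertex $z$, let the \emph{branch} $B(z)$ consist of $z$ and all remaining vertices from which $z$ is reached by iterating $p$ through remaining vertices. Each component of the remaining part of $K$ is a branch.

As long as there is a heavy branch, choose one, $B(z)$, that is minimal under inclusion. Record it, delete $z$, and delete $p(z)$ if it is still present. By minimality, $B(z)\setminus\{z\}$ is not heavy. It is a union of components of what remains, so it meets no branch recorded later. Moreover, before the deletion no remaining vertex outside $B(z)$ other than $p(z)$ was joined to $B(z)$ by an assigned edge. The recorded sets are therefore pairwise separated.

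If $r$ sets have been recorded when the process stops, at most $2r+1$ vertices have been deleted. If $r=0$, we record $K$ itself. In either case we have deleted at most three vertices per recorded set. Do this for all heavy components, and let $Z$ be the set of deleted vertices. Then \eqref{eq:packing} gives $|Z|\le330k$.

\textbf{Step 5:} we attach an angle to each end at a vertex of $\cW\setminus Z$. On each component of $\cW\setminus Z$, the matrix of $P+cM$ is positive semidefinite and irreducible, with nonpositive off-diagonal entries. By the Perron--Frobenius theorem, its lowest eigenvalue has a positive eigenvector. Combining these eigenvectors, we get $x\in\R^\cW$ with $x=0$ on $Z$ and
\begin{equation}\label{eq:super}
x_v>0,\qquad\big((P+cM)x\big)_v\ge0\qquad\text{for }v\in\cW\setminus Z .
\end{equation}
For an end $h$ of an edge $e$ at $v\in\cW\setminus Z$, define $\phi_h\in(0,\pi)$ by
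\[
\cot\phi_h=\begin{cases}
(x_u/x_v-\cos\ell_e)/\sin\ell_e&\text{if $e=uv$ is assigned},\\
(-c-\cos\ell_e)/\sin\ell_e&\text{if $e$ is free},\\
\tan\ell_e&\text{if $e$ is pendant}.
\end{cases}
\]
Then \eqref{eq:super} says that
\begin{equation}\label{eq:cot}
\sum_{h\text{ at }v}\cot\phi_h\le0\qquad\text{for }v\in\cW\setminus Z .
\end{equation}
The angles have the following properties.
\begin{itemize}
\item[(a)] If $e=uv$ is assigned and $u,v\notin Z$, the angles at its two ends add up to $\theta_e$. Indeed, they are the remaining angles of a triangle in which sides of lengths $x_u$ and $x_v$ enclose the angle $\ell_e$.
\item[(b)] If $e$ is pendant, or assigned with its other endpoint in $Z$, then $\phi_h=\theta_e$.
\item[(c)] If $e$ is free, then $\phi_h=\theta_e+\delta_e$, where
\begin{equation}\label{eq:delta}
0<\delta_e\le\tfrac1{108}\sin(\theta_e+\delta_e).
\end{equation}
\end{itemize}
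For (c), take a triangle in which sides of lengths $1$ and $c$ enclose the angle $\theta_e$, and let $\delta_e$ be the acute angle opposite the side $c$. This defines $\delta_e$ for every free edge. The angle opposite the side $1$ has cotangent $(c+\cos\ell_e)/\sin\ell_e$, so it equals $\pi-\phi_h$. The law of sines gives $\sin\delta_e=c\sin(\theta_e+\delta_e)$. Now \eqref{eq:delta} follows from $\delta_e\le\tan\delta_e$ and $c/\sqrt{1-c^2}<1/108$.

\textbf{Step 6:} we sum Lemma \ref{lem} over the vertices. Let $v\in\cW\setminus Z$, let $\omega_v$ be the angle of its outgoing end, and put $\psi_v=\theta_{e_v}-\omega_v$. By (a) and (b), $\psi_v\ge0$. In view of \eqref{eq:cot}, the lemma applies with $\ell=\ell_{e_v}$ and $t=t_v$ and yields a number $\gamma_v$. For the three ends $h$ at $v$ put $r_h=\frac16\gamma_v\sin\phi_h\ge0$. Then
\[
\ell_{e_v}\le\sum_{h\text{ incoming at }v}s_{t_v}(\phi_h)-s_{t_v}(\psi_v)-\sum_{h\text{ at }v}r_h .
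\]
Insert this into \eqref{eq:X}. An incoming end $h$ at $v$ is of one of four kinds.
\begin{itemize}
\item It is the terminal end of $e_u$ with $u\notin Z$. Then $\phi_h=\psi_u$ and $t_v\le t_u$, so $s_{t_v}(\phi_h)-s_{t_u}(\psi_u)\le0$.
\item It is the terminal end of $e_u$ with $u\in Z$. Then $s_{t_v}(\phi_h)+\ell_{e_u}\le\theta_{e_u}+\ell_{e_u}=\pi$.
\item It belongs to a pendant edge $e$. Then $s_{t_v}(\phi_h)\le\theta_e$.
\item It belongs to a free edge $e$. Then $\phi_h+t_v-\pi\le\delta_e$ by \eqref{eq:exchange}, so $s_{t_v}(\phi_h)\le\frac12\theta_e+\delta_e$.
\end{itemize}
Each term $\ell_{e_u}$ with $u\in Z$ not used in the second item is less than $\pi$. Dropping the unused nonpositive terms other than $-r_h$, we arrive at
\begin{equation}\label{eq:sum}
X\le\pi|Z|+\sum_{e\text{ free}}2\delta_e-\sum_hr_h ,
\end{equation}
where the last sum is over all ends at vertices of $\cW\setminus Z$.

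\textbf{Step 7:} the numbers $r_h$ absorb all but $1333k$ of the terms $2\delta_e$. Call an inner edge \emph{short} if $\cos\ell_e\ge\frac13$. We set aside two groups of free edges. The first consists of those with an endpoint in $Z\cup p(Z)$. It has at most $4|Z|\le1320k$ members.

The second consists of the free edges whose endpoints are incident to no short edge. Let $y$ be the indicator vector of the endpoints of such an edge $e$. Then $e$ contributes $-2\tan(\ell_e/2)<-\sqrt2$ to $Q(y)$. At most four other edges contribute, each either a negative amount or $\cot\ell_{e'}<1/\sqrt8$. So $Q(y)<0$. At most $12$ other edges share a vertex with $e$ or are joined to it by an edge. Hence we can select at least a thirteenth of this group such that the indicator vectors have disjoint supports and are pairwise $Q$-orthogonal. The second group thus has at most $13k$ members.

Let $e$ be any other free edge. It has an end $h$ at a vertex $v\notin Z\cup p(Z)$ that is incident to a short edge. If $e_v$ is short, then $\gamma_v\ge\frac13$, and \eqref{eq:delta} gives
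\[
r_h\ge\tfrac1{18}\sin\phi_h\ge2\delta_e .
\]
If $e_v$ is not short, then by \eqref{eq:exchange} no free edge at $v$ is short. So the second incoming end $g'$ at $v$ is the terminal end of a short edge $e_u$, and $u\notin Z$ because $v\notin p(Z)$. Let $g$ be the outgoing end at $u$. By (a) and Lemma \ref{lem},
\[
\tfrac13\le\cos\ell_{e_u}=-\cos(\phi_g+\phi_{g'})\le\sin\phi_g+|\cos\phi_{g'}|\le\sin\phi_g+2\gamma_v .
\]
Since $\gamma_u\ge\frac13$, it follows that
\[
r_h+r_g\ge\frac{\sin\phi_h}{18}\,(3\gamma_v+\sin\phi_g)\ge\frac{\sin\phi_h}{54}\ge2\delta_e .
\]

None of the numbers $r_h,r_g$ is used twice: $h$ determines $e$, and in the second case $h$ is the only end of a free edge at $p(u)$, so $g$ determines $e$ as well. For the edges set aside we use $2\delta_e\le\frac1{54}$. Now \eqref{eq:sum} yields
\[
X\le330\pi k+\frac{1333}{54}\,k<338\pi k ,
\]
which is \eqref{eq:goal}.
\end{proof}

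\begin{proof}[Proof of Theorem \ref{thm:introB}]
Only the lower bound remains, and it is clear if $G$ is an interval. Otherwise contract the edges of a spanning tree that are not pendant in $G$. The result consists of $\beta$ loops and $N$ pendant edges at one vertex; it is a stower in the terminology of \cite{BL17}. Give the loops length $\pi$ and the pendant edges length $\pi/2$, and then lengthen one edge by $(k-1)\pi$. On the functions vanishing at the center, $q$ has index $k-1$. Hence $\mu_{k+1}\ge1$ and $\Lambda_k\ge\beta+N/2+k-1$. The claim follows from the continuity of the eigenvalues.
\end{proof}

\begin{remark}\label{rem:open}
The constant $340$ cannot be replaced by any number below $3/2$. To see this, take a star with $k-1\ge3$ spokes of length $\pi/2$ and attach a loop of length $2\pi$ to each outer vertex. Here $N=0$ and $\beta=k-1$, and Theorem \ref{thm:VE} gives $\Lambda_k=\beta+\frac32(k-1)$. We conjecture that all graphs satisfy
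\[
\Lambda_k(\Gamma)\le\beta+\frac N2+\frac{3k-1}2 ,
\]
but we have not been able to prove this. For $k=1$ and $N=0$ it would give $\Lambda_1\le\beta+1$. This value is attained by $\beta+1$ parallel edges of equal length, and the inequality is proved in \cite{A16} for $K_4$ and for the graphs without loops and leaves that become a tree when one vertex is deleted.
\end{remark}

\end{document}
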